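# A short proof of the oracle inequality for sign-consistent Lasso refitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chzhen, Hebiri and Salmon proved that every refit of the Lasso that respects its signs and does not increase its residual attains the fast prediction rate under the restricted eigenvalue condition. We give a simpler, self-contained proof. The restricted eigenvalue condition bounds $\ell_1$ error by prediction error on a cone. We observe that the same bound, with the same constant, holds for every vector that respects the Lasso's signs. The theorem then follows by factoring a difference of squares. The resulting inequality is stronger than the original, and an $\ell_1$ estimation bound comes with it.

## 1. The theorem and what is new

Consider the model
$$y=X\beta^*+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\sigma^2I_n),$$
where $X\in\mathbb R^{n\times p}$ is fixed and its columns satisfy $\|X_j\|_2^2=n$. Let $S=\operatorname{supp}(\beta^*)$ and $s=|S|$. On $\mathbb R^n$ write $\langle u,v\rangle_n=u^\top v/n$ and $\|u\|_n^2=\langle u,u\rangle_n$.

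For $\lambda>0$, take any Lasso solution and its normalized residual correlations:
$$\hat\beta\in\arg\min_b\Big\{\tfrac12\|y-Xb\|_n^2+\lambda\|b\|_1\Big\},\qquad \rho=\frac{X^\top(y-X\hat\beta)}{n\lambda}.$$
The first-order optimality condition says that $\rho$ is a subgradient of $\|\cdot\|_1$ at $\hat\beta$. Equivalently, $\|\rho\|_\infty\le1$ and $\hat\beta$ belongs to
$$F=\{b\in\mathbb R^p:\ \rho_jb_j=|b_j|\text{ for all }j\}.$$
The set $F$ consists of the vectors that respect the Lasso's signs, that is, those at which $\rho$ is a subgradient. Following [3], we call $\bar\beta$ a **sign-consistent refit** if
$$\bar\beta\in F\qquad\text{and}\qquad\|y-X\bar\beta\|_n\le\|y-X\hat\beta\|_n .$$

The restricted eigenvalue condition $\mathrm{RE}(c,s)$ of Bickel, Ritov and Tsybakov [2] asks for a constant $\kappa(c,s)>0$ such that
$$\|Xh\|_n\ge\kappa(c,s)\|h_J\|_2\quad\text{whenever }|J|\le s\text{ and }\|h_{J^c}\|_1\le c\|h_J\|_1 .$$

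### Previous results

The main general theorem of [3] is the following.

**Theorem A** (Chzhen, Hebiri and Salmon [3, §4.1]). *Assume $\mathrm{RE}(3,s)$. Let $\delta\in(0,1)$ and $\lambda=6\sigma\sqrt{2\log(p/\delta)/n}$. With probability at least $1-\delta$, every sign-consistent refit satisfies*
$$\|X(\bar\beta-\beta^*)\|_n^2+\|X(\hat\beta-\beta^*)\|_n^2\le\lambda^2s\Big(\frac{9}{\kappa^2(3,s)}+\frac{16}{\kappa^2(1,s)}\Big).$$

For the Lasso alone, this rate is classical [2]. Belloni and Chernozhukov [1] treat least-squares refitting without sign constraints, using additional sparse eigenvalue conditions. For particular refits, such as the boosted and Bregman Lasso and sign-constrained least squares, [3] proves separate bounds with better constants. We do not revisit those bounds.

I know of no proof of Theorem A other than the original. Recent work on ridge-type refitting [6, 7] studies improvement over the Lasso, and [6] refers to [3] for the guarantee under sign preservation.

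### The result proved here

**Theorem 1.** *Under the hypotheses of Theorem A, put $\kappa=\kappa(3,s)$. With probability at least $1-\delta$, every sign-consistent refit satisfies*
$$\|X(\hat\beta-\beta^*)\|_n\le\frac{7\lambda\sqrt s}{6\kappa},\qquad \|X(\bar\beta-\beta^*)\|_n\le\frac{5\lambda\sqrt s}{2\kappa},\qquad \|\bar\beta-\beta^*\|_1\le\frac{10\lambda s}{\kappa^2}.$$
*In particular, since $(7/6)^2+(5/2)^2<8$,*
$$\|X(\bar\beta-\beta^*)\|_n^2+\|X(\hat\beta-\beta^*)\|_n^2\le\frac{8\lambda^2s}{\kappa^2(3,s)} .$$

This implies Theorem A with the same hypotheses, tuning parameter and probability. The constant $9$ becomes $8$, and the term $16/\kappa^2(1,s)$ disappears. The $\ell_1$ bound is not in [3], whose conclusion lists estimation error as a direction for further work.

The main contribution is the proof, and its new ingredient is inequality (3) below. Section 4 also gives a short proof of the theorem of [3] that identifies the Bregman Lasso with sign-constrained least squares.

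## 2. Proof of Theorem 1

Put $\tau=\lambda/6$, $m=\sqrt s/\kappa$ and $z=X^\top\varepsilon/n$. Each $z_j$ is $\mathcal N(0,\sigma^2/n)$, so $\mathbb P(|z_j|>\tau)\le e^{-n\tau^2/(2\sigma^2)}=\delta/p$. Hence $\|z\|_\infty\le\tau$ with probability at least $1-\delta$, and we work on this event.

Say that $h$ is *in the cone* if $\|h_{S^c}\|_1\le3\|h_S\|_1$. Since $\|h_S\|_1\le\sqrt s\|h_S\|_2$, the RE condition gives
$$\|h_S\|_1\le m\|Xh\|_n\qquad\text{for $h$ in the cone.}\tag{1}$$

Let $u=X(\hat\beta-\beta^*)$ and $v=X(\bar\beta-\beta^*)$. By the definition of $\rho$, we have $X^\top u/n=z-6\tau\rho$. If $h=b-\beta^*$ with $b\in F$, then $\rho_jh_j=|h_j|$ for $j\notin S$. Therefore
$$\langle u,Xh\rangle_n=\sum_j(z_j-6\tau\rho_j)h_j\le\tau\big(7\|h_S\|_1-5\|h_{S^c}\|_1\big).\tag{2}$$

**Step 1: the Lasso.** Take $b=\hat\beta$. The left side of (2) is $\|u\|_n^2\ge0$, so $h$ is in the cone. By (1) and (2), $\|u\|_n^2\le7\tau m\|u\|_n$. Thus $\|u\|_n\le7\tau m$.

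**Step 2: all vectors with the Lasso's signs.** We claim that
$$\boxed{\ \|b-\beta^*\|_1\le4m\,\|X(b-\beta^*)\|_n\quad\text{for every }b\in F.\ }\tag{3}$$
If $h=b-\beta^*$ is in the cone, then $\|h\|_1\le4\|h_S\|_1$ and (1) applies. Otherwise $9\|h_S\|_1<3\|h_{S^c}\|_1$, so the right side of (2) is at most $-2\tau\|h\|_1$. Cauchy–Schwarz and Step 1 then give
$$2\tau\|h\|_1\le\|u\|_n\|Xh\|_n\le7\tau m\|Xh\|_n,$$
which proves (3).

**Step 3: the refit.** Expand $\|\varepsilon-v\|_n^2\le\|\varepsilon-u\|_n^2$ and apply (3) to $\bar\beta$ and $\hat\beta$:
$$\|v\|_n^2-\|u\|_n^2\le2z^\top(\bar\beta-\hat\beta)\le2\tau\big(\|\bar\beta-\beta^*\|_1+\|\hat\beta-\beta^*\|_1\big)\le8\tau m\big(\|v\|_n+\|u\|_n\big).$$
Factoring the left side gives
$$\|v\|_n\le\|u\|_n+8\tau m\le15\tau m,$$
the case $u=v=0$ being trivial. By (3), $\|\bar\beta-\beta^*\|_1\le60\tau m^2$. Substituting $\tau=\lambda/6$ and $m=\sqrt s/\kappa$ completes the proof. $\square$

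## 3. Discussion

### The obstacle

The usual Lasso argument first shows that the error lies in the cone. For a refit this can be false.

For example, let $n=p=3$, and let the columns of $X/\sqrt3$ be $(1,0,0)$, $(0,1,0)$ and $(2,2,1)/3$. Take $\beta^*=(4\lambda,4\lambda,0)$ and $\varepsilon=\tau X_3$, so that $\|z\|_\infty=\tau$. The Lasso solution is $\hat\beta=(\lambda,\lambda,3\lambda+\tau)$, with $\rho=(1,1,1)$. The vector $\bar\beta=(4\lambda,4\lambda,\tau)$ is a sign-consistent refit with zero residual. Its error $(0,0,\tau)$ lies entirely outside $S$.

### Comparison with the original proof

The proof in [3] gets around this obstacle by bounding both errors at once.

1. It derives three inequalities, two from the optimality condition and one from the residual condition.
2. It polarizes one of them and adds the three with weights $1,\frac12,1$.
3. This introduces a third error, $\|X(\bar\beta-\hat\beta)\|_n^2$, which is absorbed by a further quadratic estimate.
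4. The result contains two cone expressions with different apertures. Either may be negative, and they are handled by $\mathrm{RE}(1,s)$ and $\mathrm{RE}(3,s)$.
5. Two more applications of Young's inequality close the coupled bound.

The proof above uses one cone. It needs no weighted combination, no third error and no Young inequality. It also separates the two properties of a refit: the signs alone give (3), and the residual condition enters only in Step 3.

### Sources of the ideas

Step 1 is the standard Lasso argument [2], in the form based on optimality conditions (see, for example, [4]). Testing those conditions against a sign-consistent vector is already done in [3], as is the first inequality of Step 3. The new step is to treat the Lasso error $u$, already known to be small, as a certificate for (3) on all of $F$.

This has a geometric meaning. Whenever $|\rho_j|=1$,
$$\langle -u,\rho_jX_j\rangle_n=6\tau-\rho_jz_j\ge5\tau,\qquad\text{while}\qquad\|u\|_n\le7\tau m.$$
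So the signed columns selected by the Lasso lie in a half-space with margin at least $5/(7m)$, however many of them there are. This limits cancellation in their nonnegative combinations.

A margin of this kind is *assumed* in the analysis of nonnegative least squares, as the positive eigenvalue condition of Meinshausen [8] and the self-regularizing property of Slawski and Hein [9]. Here the Lasso supplies it.

### Weaker hypotheses

The proof uses the noise only through $\|z\|_\infty\le\tau$. It uses RE only through (1), which is the compatibility condition [5] for the single set $S$.

The constants $6$ and $3$ can also be changed. Suppose that $\|z\|_\infty\le\tau$, that $\lambda=a\tau$, and that (1) holds whenever $\|h_{S^c}\|_1\le c\|h_S\|_1$. Assume
$$\eta:=a\,\frac{c-1}{c+1}-1>0.$$
The right side of (2) becomes $\tau\big((a+1)\|h_S\|_1-(a-1)\|h_{S^c}\|_1\big)$, which is less than $-\eta\tau\|h\|_1$ outside this cone. With $M=\max\{1+c,(a+1)/\eta\}$, the three steps give in turn
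$$\|u\|_n\le(a+1)\tau m,\qquad \|b-\beta^*\|_1\le Mm\|X(b-\beta^*)\|_n\ \ (b\in F),\qquad \|v\|_n\le(a+1+2M)\tau m.$$
In particular, under $\mathrm{RE}(3,s)$ any fixed factor $a>2$ in place of $6$ gives the same rate.

## 4. The Bregman Lasso and sign-constrained least squares

For $\mu>0$, a *Bregman Lasso* solution [3] is a minimizer of
$$G(b)=\tfrac12\|y-Xb\|_n^2+\mu\big(\|b\|_1-\rho^\top b\big).$$
The penalty is nonnegative and vanishes exactly on $F$. Minimizers exist because, up to an additive constant, $G$ is a Lasso objective with response $y+(\mu/\lambda)(y-X\hat\beta)$.

A *Sign-Least-Squares* solution is a minimizer of $\|y-Xb\|_n$ over $F$. In [3, §5.1], such a solution is shown to minimize $G$ for all large $\mu$. That proof matches the optimality systems of the two problems, and its threshold involves the Lagrange multipliers of the constrained problem. The argument below needs no multipliers, and its threshold can be read off from the first Lasso fit.

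**Proposition 2.** *Let $\gamma$ be the smallest nonzero number among $1-\rho_j$ and $1+\rho_j$, $1\le j\le p$. If $\mu>\|y-X\hat\beta\|_n/\gamma$, then the Bregman Lasso solutions are exactly the Sign-Least-Squares solutions.*

*Proof.* Let $b$ minimize $G$. From $G(b)\le G(\hat\beta)$ we get $\|y-Xb\|_n\le\|y-X\hat\beta\|_n$. If $b_j\ne0$, differentiating $G$ in $b_j$ gives
$$|\operatorname{sign}(b_j)-\rho_j|=\frac{|\langle X_j,y-Xb\rangle_n|}{\mu}\le\frac{\|y-X\hat\beta\|_n}{\mu}<\gamma .$$
By the definition of $\gamma$, this forces $\rho_j=\operatorname{sign}(b_j)$. Thus every minimizer of $G$ lies in $F$. On $F$ we have $G(b)=\frac12\|y-Xb\|_n^2$, so the two sets of minimizers coincide. $\square$
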